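\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\vp}{\varphi}
\newcommand{\ve}{\varepsilon}
\newcommand{\pa}{\partial}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator*{\esssup}{ess\,sup}

\title{A Short Proof of the Blow-up Alternative for Stationary Solutions to a Liouville-Type Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the small energy regularity theorem and of the blow-up alternative of Da Lio and Hyder for stationary weak solutions of
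$$-\Delta u=e^u\quad\text{in }\Omega\subseteq\R^3.$$
The proof rests on one inequality, obtained from Fubini's theorem, which says that little Dirichlet energy lies where the Green potential of $e^u$ is large. It uses neither Lorentz spaces nor dimension reduction, and it is the same in every dimension $n\ge3$. It also gives strong local $H^1$ convergence without any Morrey-type assumption.
\end{abstract}

\noindent{\small{\bf MSC 2020.} 35J61, 35B44, 35B65, 35D30.}

\tableofcontents

\section{Introduction and main results}

Let $\Omega$ be an open subset of $\R^n$, $n\ge3$. We study sequences of solutions of
\begin{equation}\label{eq}
-\Delta u=e^u\quad\text{in }\Omega,
\end{equation}
the equation for critical points of $\int(\frac12|\nabla u|^2-e^u)\,dx$. By a \emph{weak solution} we mean a distributional solution with $u\in H^1_{loc}(\Omega)$ and $e^u\in L^1_{loc}(\Omega)$.

In the plane, weak solutions are smooth and their blow-up is described by the theorem of Brezis and Merle \cite{BM}. For $n\ge3$ singularities occur, as the solution $\log(2(n-2)|x|^{-2})$ shows. One then works with \emph{stationary solutions}, that is, weak solutions for which
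\begin{equation}\label{stat}
\int_\Omega\Big(\frac12|\nabla u|^2-e^u\Big)\dive X\,dx=\int_\Omega\sum_{i,j}\pa_iu\,\pa_ju\,\pa_iX^j\,dx
\quad\text{for all }X\in C_c^\infty(\Omega;\R^n).
\end{equation}
The rescaling $u\mapsto u(x_0+s\,\cdot)+2\log s$ preserves this class. The corresponding scale invariant energy and mass are
$$E_{x,r}(u):=r^{2-n}\int_{B_r(x)}\big(|\nabla u|^2+e^u\big)\,dy,\qquad m_{x,r}(u):=r^{2-n}\int_{B_r(x)}e^u\,dy .$$

The difficulty is that \eqref{stat} does not make either quantity monotone in $r$. Bartolucci, Leoni and Orsina \cite{BLO} analysed blow-up assuming a bound on $m_{x,r}$ at all points and scales. For $n=3$, Da Lio \cite{DaLio} proved partial regularity without such a bound, and Da Lio and Hyder sharpened her result as follows.

\begin{thmx}[Theorem 1.2, \cite{DH}]\label{thm-A}
Let $n=3$. There are $\eta,C>0$ such that a stationary solution with $B_{2r}(x_0)\Subset\Omega$ and $E_{x_0,2r}(u)\le\eta$ satisfies $u\le CE_{x_0,2r}(u)+2\log\frac1r$ in $B_{r/4}(x_0)$. Every stationary solution is smooth outside a relatively closed $\HH^1$-null set.
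\end{thmx}

Their blow-up theorem \cite[Theorem 1.3]{DH}, which is the case $n=3$ of Theorem \ref{thm-2} below, is built on Theorem \ref{thm-A} and on the energy decay estimate behind it.

Two proofs of energy decay are known to us. Both write $u=v+w$, with $w$ harmonic and $v$ the Green potential of $e^u$, and both bound $\nabla^2v$ in $L^1$ by the $L\log L$ theory of singular integrals. In \cite{DaLio,DH} one continues on well chosen two-dimensional spheres, using the embedding $W^{1,1}\hookrightarrow L^{2,1}$, an $L^{2,\infty}$ slicing lemma of Lin and Rivi\`ere \cite{LR}, and Lorentz duality. Fu, Wang, Wang and Wu \cite{FWWW} recently reached all dimensions through a compactness theorem for quadratic stresses. Its proof combines an improved Sobolev inequality, Besicovitch's covering theorem, dimension reduction for matrix-valued measures and a constancy lemma of Allard type.

Our aim is to replace all of these steps by the elementary inequality
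\begin{equation}\label{key}
\int_{B_1}|\nabla u|^2\log^+\frac vE\,dx\le CE,\qquad E:=\int_{B_3}\big(|\nabla u|^2+e^u\big)\,dx ,
\end{equation}
in which $v$ is the Green potential of $e^u$ in $B_3$. Second derivatives of $v$ never appear. Since nothing is gained by taking $n=3$, we state the results for all $n\ge3$.

\begin{thm}\label{thm-1}
For every $M>0$ there is $\eta=\eta(n,M)>0$ with the following property. If $u$ is a stationary solution of \eqref{eq}, $B_{2r}(x_0)\Subset\Omega$, and
$$E_{x_0,2r}(u)\le M,\qquad m_{x_0,2r}(u)\le\eta,$$
then $u$ is smooth in $B_r(x_0)$ and
$$r^2e^{u}\le C(n)\,m_{x_0,2r}(u)\le1\quad\text{in }B_r(x_0).$$
Consequently every stationary solution is smooth outside a relatively closed $\HH^{n-2}$-null set.
\end{thm}

Taking $M=1$, we see that $E_{x_0,2r}(u)\le\min\{1,\eta(n,1)\}$ implies $u\le2\log\frac1r$ in $B_r(x_0)$. This contains Theorem \ref{thm-A}.

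\begin{thm}\label{thm-2}
Let $\Omega$ be connected and let $(u_k)$ be stationary solutions of \eqref{eq} with
\begin{equation}\label{bound}
\sup_k\int_\Omega\big(|\nabla u_k|^2+e^{u_k}\big)\,dx<\infty .
\end{equation}
Then either
\begin{itemize}
\item[(i)] $u_k\to-\infty$ locally uniformly in $\Omega$, or
\item[(ii)] there are a function $u\in H^1_{loc}(\Omega)$ with $|\nabla u|^2+e^u\in L^1(\Omega)$ and an open set $\Oo\subseteq\Omega$ with $\HH^{n-2}(\Omega\setminus\Oo)=0$ such that, along a subsequence,
$$u_k\to u\ \text{ in }C^2_{loc}(\Oo),\qquad e^{u_k}\to e^u\ \text{ in }L^1_{loc}(\Omega).$$
\end{itemize}
In case (ii), $u\in H^1(\Omega)$ whenever the Poincar\'e--Wirtinger inequality holds on $\Omega$, for instance when $\Omega$ is bounded and Lipschitz.
\end{thm}

The two conditions on $\Omega$ are left implicit in \cite{DH}, and neither can simply be dropped. Different components may fall under different alternatives, and on a general domain the limit need not be in $L^2(\Omega)$, even if all $u_k$ are in $H^1(\Omega)$; see Remark \ref{rem}.

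Inequality \eqref{key} has one more consequence, which is not needed for the two theorems.

\begin{cor}\label{cor}
In case (ii) of Theorem \ref{thm-2}, the subsequence converges to $u$ strongly in $H^1_{loc}(\Omega)$, and $u$ is a stationary solution.
\end{cor}

Strong convergence is obtained in \cite[Corollary 1.5]{DH} and in \cite{FWWW} under an additional Morrey bound; see also the account in \cite[Section 1]{YZ}.

Let us say what is borrowed. Small energy regularity for $n>3$, its small mass version and its application to blow-up are due to \cite{FWWW}. The splitting $u=v+w$, the estimate of the mass according to the size of $v$, the iteration, and the passage to Theorem \ref{thm-2} follow \cite{DaLio,DH}. Lemma \ref{lem-mono} is an integrated form of an identity from \cite{DaLio}. The bounds $e^w\le CE$ and $\int ve^u\le E$ are also used together in \cite{FWWW}, and testing with truncations is classical for equations with $L^1$ data \cite{BG}. All these steps are proved below. What we believe to be new is \eqref{key} and its use. We do not revisit the description of singularities under a Morrey assumption in \cite[Theorems 1.4 and 1.6]{DH}.

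Apart from textbook facts on Sobolev spaces and the Laplacian \cite{GT}, we quote only two density theorems, \cite[Section 2.4.3]{EG} and \cite[Theorem 2.56]{AFP}: if $f\in L^1_{loc}(\Omega)$ and $\sigma$ is a positive Radon measure on $\Omega$, then for $\HH^{n-2}$-a.e.\ $x\in\Omega$
\begin{equation}\label{density}
\lim_{r\to0}r^{2-n}\int_{B_r(x)}|f|\,dy=0,\qquad\limsup_{r\to0}r^{2-n}\sigma\big(\overline{B_r(x)}\big)<\infty .
\end{equation}

\section{Small energy regularity and proof of Theorem \ref{thm-1}}

In this section $C$ denotes constants depending only on $n$. Let $u$ be a stationary solution in a neighbourhood of $\overline{B_3}$, and put
$$\delta:=\int_{B_3}e^u\,dx,\qquad E:=\int_{B_3}\big(|\nabla u|^2+e^u\big)\,dx,$$
so that $0<\delta\le E$. Theorem \ref{thm-1} will follow by iterating the next estimate, an explicit form of \cite[Theorem 2.1]{DH}.

\begin{thm}\label{thm-decay}
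If $\delta<1$, then for every $\rho\in(0,1]$
$$\int_{B_\rho}\big(|\nabla u|^2+e^u\big)\,dx\le C\Big(\rho^n+\frac1{\log(1/\delta)}\Big)E .$$
\end{thm}

We need two lemmas and inequality \eqref{key}. Write $u=v+w$ with $w$ harmonic in $B_3$ and $v\in H^1_0(B_3)$. Let $\mu$ and $\nu$ be the measures $e^u\,dx$ and $|\nabla u|^2dx$ restricted to $B_3$, and define the truncated potential
$$p(x,r):=\int_r^\infty\frac{\mu(B_s(x))}{s^{n-1}}\,ds,\qquad r\ge0 .$$
It is nonincreasing in $r$, and $p(x,1)\le\delta$.

\begin{lem}\label{lem-vw}
For every $\lambda>0$ we have
\begin{gather}
0\le v\le Cp(\cdot,0)\ \text{ a.e.\ in }B_3,\qquad\int_{B_3}v\,dx\le C\delta,\label{v1}\\
\int_{\{v<\lambda\}}|\nabla v|^2dx\le\lambda\delta,\qquad\int v\,d\mu\le E,\label{v2}\\
e^w\le C\delta\quad\text{and}\quad|\nabla w|^2\le CE\quad\text{in }B_2.\label{w}
\end{gather}
\end{lem}

\begin{proof}
By approximation, $\int\nabla v\cdot\nabla\vp\,dx=\int\vp\,d\mu$ for all $\vp\in H^1_0(B_3)\cap L^\infty$. Taking for $\vp$ the Green potentials of test functions, we get $v(x)=\int G(x,y)\,d\mu(y)$ a.e., where $G$ is the Green function of $B_3$. Now \eqref{v1} follows from $0\le G(x,y)\le C|x-y|^{2-n}$ and $\int|x-y|^{2-n}d\mu(y)=(n-2)p(x,0)$.

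Since $\nabla v$ and $\nabla w$ are orthogonal in $L^2(B_3)$, each has squared norm at most $E$. The choice $\vp=\min\{v,\lambda\}$ gives
$$\int_{\{v<\lambda\}}|\nabla v|^2dx=\int\min\{v,\lambda\}\,d\mu .$$
This yields the first inequality in \eqref{v2} and, as $\lambda\to\infty$, the second.

Finally, $e^w$ and $|\nabla w|^2$ are subharmonic and $w\le u$. The mean value inequality on $B_1(x)$, $x\in B_2$, gives \eqref{w}.
\end{proof}

Stationarity enters only through the next lemma.

\begin{lem}\label{lem-mono}
For $x\in B_1$ and $0<r\le2$ we have $r^{2-n}\nu(B_r(x))\le E+2n\,p(x,r)$.
\end{lem}

\begin{proof}
By mollification, \eqref{stat} holds for compactly supported Lipschitz fields. We use
$$X(y)=\zeta(t)(y-x),\qquad t=|y-x|,\qquad\zeta(t)=\int_r^2s^{1-n}\mathbf 1_{\{s>t\}}\,ds .$$
Then $\dive X=n\zeta+t\zeta'$ and $\sum\pa_iu\,\pa_ju\,\pa_iX^j=\zeta|\nabla u|^2+t\zeta'(\pa_tu)^2$, where $\pa_t$ is the radial derivative. As $\zeta'\le0$, \eqref{stat} gives
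$$\int\big((n-2)\zeta+t\zeta'\big)\,d\nu=2n\int\zeta\,d\mu+2\int t\zeta'\big(e^u+(\pa_tu)^2\big)\,dy\le2n\,p(x,r).$$
It remains to note that $(n-2)\zeta+t\zeta'=r^{2-n}\mathbf 1_{\{t<r\}}-2^{2-n}\mathbf 1_{\{t<2\}}$ a.e.
\end{proof}

We come to the main step. We differentiate the \emph{logarithm} of the truncated potential in $r$. This puts the potential in a denominator, where Lemma \ref{lem-mono} lets us replace it by the $\nu$-measure of a ball. That denominator cancels when we integrate over the centres with respect to $\nu$.

\begin{prop}\label{prop-key}
We have $\displaystyle\int_{B_1}\log^+\frac vE\,d\nu\le CE$.
\end{prop}

\begin{proof}
Let $x\in B_1$ and $0<r\le1$, and set
$$P(x,r):=E+p(x,r),\qquad A_r:=\{y\in B_2:\ v(y)>\log(1/r)\}.$$
By \eqref{w}, $e^u=e^we^v\le CE/r$ on $B_2\setminus A_r$. Hence
$$\mu(B_r(x))\le CEr^{n-1}+\mu(A_r\cap B_r(x)).$$
We have $P(x,r)\ge E$, and Lemma \ref{lem-mono} gives $\nu(B_{2r}(x))\le Cr^{n-2}P(x,r)$. Every ball in $B_3$ has positive $\nu$-measure, because constants do not solve \eqref{eq}. Therefore
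$$-\pa_r\log P(x,r)=\frac{\mu(B_r(x))}{r^{n-1}P(x,r)}\le C+\frac Cr\,\frac{\mu(A_r\cap B_r(x))}{\nu(B_{2r}(x))}.$$
We integrate over $r\in(0,1)$. Since $P(x,1)\le2E$ and $v(x)\le CP(x,0)$, we obtain
\begin{equation}\label{pointwise}
\log^+\frac{v(x)}E\le C+C\int_0^1\frac{\mu(A_r\cap B_r(x))}{\nu(B_{2r}(x))}\,\frac{dr}r\quad\text{for a.e.\ }x\in B_1 .
\end{equation}
If $|x-y|<r$ then $B_r(y)\subset B_{2r}(x)$. So, by Fubini's theorem,
$$\int_{B_1}\frac{\mu(A_r\cap B_r(x))}{\nu(B_{2r}(x))}\,d\nu(x)\le\int_{A_r}\int_{B_r(y)}\frac{d\nu(x)}{\nu(B_r(y))}\,d\mu(y)=\mu(A_r).$$
Integrating \eqref{pointwise} with respect to $\nu$ and using \eqref{v2}, we conclude that
\[
\int_{B_1}\log^+\frac vE\,d\nu\le CE+C\int_0^1\mu(A_r)\,\frac{dr}r=CE+C\int_{B_2}v\,d\mu\le CE .\qedhere
\]
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm-decay}]
Let $L:=\frac12\log\frac1\delta$, so that $e^L\delta=e^{-L}\le1/L$. We split the Dirichlet energy at the level $\lambda:=e^LE$ of $v$. By Proposition \ref{prop-key}, \eqref{v2} and \eqref{w},
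\begin{align*}
\nu(B_\rho)&\le\nu(B_1\cap\{v\ge\lambda\})+2\int_{\{v<\lambda\}}|\nabla v|^2dx+2\int_{B_\rho}|\nabla w|^2dx\\
&\le\frac{CE}L+2e^L\delta E+C\rho^nE .
\end{align*}
We split the mass at the level $L$. On $B_2\cap\{v<L\}$ we have $e^u\le C\delta e^v\le C\delta(1+e^Lv)$. Hence, by \eqref{v1} and \eqref{v2},
$$\mu(B_\rho)\le\mu(\{v\ge L\})+C\delta\int_{B_\rho}(1+e^Lv)\,dx\le\frac EL+C\delta\big(\rho^n+e^L\delta\big).$$
Both bounds are at most $C(\rho^n+1/L)E$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm-1}]
Theorem \ref{thm-decay} says that
$$E_{0,\rho}(u)\le C\Big(\rho^2+\frac{\rho^{2-n}}{\log(1/\delta)}\Big)E_{0,3}(u).$$
Choosing first $\rho$ and then $\delta$ small, and rescaling, we find $\theta,\ve\in(0,1)$, depending only on $n$, such that for every ball $B_s(x)\Subset\Omega$
\begin{equation}\label{step}
m_{x,s}(u)\le\ve\quad\Longrightarrow\quad E_{x,\theta s}(u)\le\tfrac12E_{x,s}(u).
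\end{equation}

By scaling we may assume that $B_{2r}(x_0)=B_3$. Then $E\le M':=3^{n-2}M$ and $\delta\le\eta':=3^{n-2}\eta$. By dominated convergence we can fix $\eta=\eta(n,M)$ so small that
$$\sum_{j\ge0}a_j\le\ve,\qquad\text{where }a_j:=\min\big\{2^{-j}M',\ \theta^{(2-n)j}\eta'\big\}.$$
Let $x\in B_2$. We claim that $E_{x,\theta^j}(u)\le2^{-j}M'$ for all $j\ge0$. This is clear for $j=0$. If it holds for $j$, then $m_{x,\theta^j}(u)\le a_j\le\ve$, and \eqref{step} gives it for $j+1$.

Thus $m_{x,\theta^j}(u)\le a_j$ for all $j$, and so $m_{x,s}(u)\le\theta^{2-n}a_j$ for $\theta^{j+1}\le s\le\theta^j$. As $\delta\le a_0$, it follows that
$$p(x,0)=\int_0^1m_{x,s}(u)\,\frac{ds}s+p(x,1)\le C\sum_{j\ge0}a_j\le C .$$
By \eqref{v1} and \eqref{w} we get $v\le C$ and $e^u\le C\delta$ a.e.\ in $B_2$. This is the asserted estimate, once $\eta$ is decreased so that $C(n)\eta\le1$. Since $\Delta u$ is bounded in $B_2$, we have $u\in C^{1,\alpha}_{loc}(B_2)$, and $u$ is smooth there by Schauder theory.

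For an arbitrary stationary solution, \eqref{density} shows that $E_{x,r}(u)\to0$ as $r\to0$ for $\HH^{n-2}$-a.e.\ $x$. By the first part, $u$ is smooth near every such point.
\end{proof}

\section{Proof of Theorem \ref{thm-2}}

Here constants may depend on the bound \eqref{bound} and on the ball considered, but not on $k$. Assume that (i) fails. After passing to a subsequence, there is a compact set $K\subset\Omega$ with
\begin{equation}\label{notvanish}
\inf_k\,\esssup_Ku_k>-\infty .
\end{equation}

\medskip\noindent{\bf 1.} \emph{Convergence of $e^{u_k}$.}
Let $c_k$ be the average of $u_k$ over a fixed ball compactly contained in $\Omega$. By Jensen's inequality, $(c_k)$ is bounded above. By Poincar\'e's inequality and connectedness, $(u_k-c_k)$ is bounded in $H^1_{loc}(\Omega)$. Passing to a further subsequence, we may assume that $c_k\to c\in[-\infty,\infty)$ and that $u_k-c_k$ converges weakly in $H^1_{loc}$, strongly in $L^2_{loc}$ and a.e. We may also assume that $(|\nabla u_k|^2+e^{u_k})\,dx$ converges weakly-$*$ to a Radon measure $\sigma$. In particular $u_k\to u$ a.e., where $u\equiv-\infty$ if $c=-\infty$, and $u\in H^1_{loc}(\Omega)$ otherwise.

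Take any ball compactly contained in $\Omega$, rescale it to $B_3$, and write $u_k=v_k+w_k$ as before. By \eqref{w}, $u_k^+\le v_k+C$ in $B_2$, so \eqref{v2} gives $\int_{B_2}u_k^+e^{u_k}dx\le C$. Thus $(e^{u_k})$ is locally equi-integrable, and by Vitali's theorem
$$e^{u_k}\to e^u\quad\text{in }L^1_{loc}(\Omega).$$

\medskip\noindent{\bf 2.} \emph{The limit is finite.}
Suppose that $c=-\infty$. For every ball $B_{2r}(x)\Subset\Omega$, the energies $E_{x,2r}(u_k)$ are bounded and $m_{x,2r}(u_k)\to0$. Theorem \ref{thm-1} gives $\sup_{B_r(x)}e^{u_k}\to0$. Covering $K$ by finitely many such balls $B_r(x)$, we contradict \eqref{notvanish}.

Hence $c$ is finite and $u\in H^1_{loc}(\Omega)$. By lower semicontinuity and Fatou's lemma, $|\nabla u|^2+e^u\in L^1(\Omega)$. If the Poincar\'e--Wirtinger inequality holds on $\Omega$, then $(u_k-c_k)$ is bounded in $H^1(\Omega)$, and so $u\in H^1(\Omega)$.

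\medskip\noindent{\bf 3.} \emph{The set $\Oo$.}
Let $\Oo$ be the union of the open sets $U\subseteq\Omega$ with $\limsup_k\esssup_Uu_k<\infty$. On such a set, and for large $k$, $(\Delta u_k)$ is bounded in $L^\infty$ and $(u_k)$ is bounded in $L^2_{loc}$. Interior estimates bound these $u_k$ in $C^{1,\alpha}_{loc}(U)$ and then in $C^{2,\alpha}_{loc}(U)$. Therefore $u_k\to u$ in $C^2_{loc}(\Oo)$.

By \eqref{density}, for $\HH^{n-2}$-a.e.\ $x\in\Omega$ we can choose first $M$ and then a ball $B_r(x)\Subset\Omega$ such that
$$r^{2-n}\sigma\big(\overline{B_r(x)}\big)<M,\qquad m_{x,r}(u)<\eta(n,M).$$
By Step 1, $E_{x,r}(u_k)<M$ and $m_{x,r}(u_k)<\eta(n,M)$ for all large $k$. Theorem \ref{thm-1} then shows that $x\in\Oo$. Thus $\HH^{n-2}(\Omega\setminus\Oo)=0$, and (ii) holds. \hfill$\square$

\begin{proof}[\bf Proof of Corollary \ref{cor}]
We have $u_k\rightharpoonup u$ in $H^1_{loc}$ and $e^{u_k}\to e^u$ in $L^1_{loc}$, so $u$ is a weak solution. Rescale a ball compactly contained in $\Omega$ to $B_3$. Since $u_k\le v_k+C$ in $B_1$ and the energies are bounded, Proposition \ref{prop-key} gives, for large $\lambda$ and all $k$,
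\begin{equation}\label{tail}
\int_{B_1\cap\{u_k\ge\lambda\}}|\nabla u_k|^2dx\le\frac C{\log\lambda}.
\end{equation}
Let $\vp\in C_c^\infty(B_1)$ with $0\le\vp\le1$. Weak solutions are superharmonic, hence locally bounded below. We may therefore test \eqref{eq} with $\vp(\lambda-u_k)^+$, which gives
$$\int_{\{u_k<\lambda\}}\vp|\nabla u_k|^2dx=\int(\lambda-u_k)^+\big(\nabla u_k\cdot\nabla\vp-\vp e^{u_k}\big)\,dx .$$
The same identity holds for $u$. The right-hand side converges to the one for $u$, because $u_k\to u$ strongly in $L^2(B_1)$ and weakly in $H^1(B_1)$, and $t\mapsto(\lambda-t)^+e^t$ is bounded and continuous. With \eqref{tail} we get
$$\limsup_{k\to\infty}\int\vp|\nabla u_k|^2dx\le\int\vp|\nabla u|^2dx+\frac C{\log\lambda}.$$
Letting $\lambda\to\infty$ and using weak convergence, we find $\int\vp|\nabla u_k-\nabla u|^2dx\to0$. Hence $u_k\to u$ in $H^1_{loc}(\Omega)$, and \eqref{stat} passes to the limit.
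\end{proof}

\begin{rem}\label{rem}
On a general domain the limit in (ii) may fail to be in $L^2(\Omega)$. The domain $\Omega=\{x\in\R^3:x_1>1,\ x_2^2+x_3^2<x_1^{-2}\}$ has finite volume. By Liouville's formula, the functions
$$u_k(x)=\log\frac{8|g_k'(z)|^2}{(1+|g_k(z)|^2)^2},\qquad g_k(z)=\Big(1+\frac zk\Big)^k,\qquad z=x_1+ix_2,$$
are smooth solutions in $\Omega$. There $|g_k''|\le|g_k'|\le|g_k|$, so $|\nabla u_k|\le6$ and $e^{u_k}\le2$, and \eqref{bound} holds. Each $|u_k|$ grows logarithmically, so $u_k\in H^1(\Omega)$. However, $u_k$ converges locally uniformly to $\log(2/\cosh^2x_1)$, which is not in $L^2(\Omega)$.
\end{rem}

\end{document}
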